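\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Levinson's theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Childs and Strouse that counts the bound states of a finite weighted graph with a semi-infinite path attached, in terms of the winding number of its reflection coefficient.  We follow one phase, which stays in $[0,\pi]$, as the energy runs along the real line, and we add up its jumps.  The proof uses neither the argument principle nor any information about nonreal energies, and it needs no extra condition on the weights.
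\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Lev49} recovers the number of bound states of a quantum system from the total change of its scattering phase.  For a potential on a discrete half line it is due to Case and Kac \cite{CK73}, with half-bound states treated by Hinton, Klaus, and Shaw \cite{HKS91}.

Childs and Strouse \cite{CS11} proved a version in which the scatterer is any finite weighted graph, a model that arises in quantum computation \cite{FG98}.  They continue the reflection coefficient into the unit disk and apply the argument principle.  Counting its zeros and poles takes five lemmas, which control cancellations, exclude nonreal roots, exclude multiple roots, treat the origin, and compute a degree.  Childs and Gosset \cite{CG12} removed a technical hypothesis and allowed several semi-infinite paths.  They too use the argument principle: they factor a polynomial determinant, locate its roots in the closed disk, and match their multiplicities to bound states.  One can also reduce the graph to a Jacobi matrix, as in Ref.~\cite{Gol15}, but this passes the work on to Levinson's theorem for Jacobi matrices, whose usual proof is again by the argument principle \cite[Theorem~5.10]{Yaf17}.

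In this paper, we prove the theorem using real energies only.  The main idea is that the numerator of the reflection coefficient, suitably normalized, has nonnegative imaginary part at real energies.  Its phase therefore cannot wind: it starts at $\pi$, ends at $0$, and stays between the two.  Along the way it jumps by $+\pi$ at each internal level coupled to the path, by $-\pi$ at each evanescent bound state, and by $-\pi/2$ at each half-bound state.  The rest of its change gives the winding number.  Of the five lemmas of Ref.~\cite{CS11}, all that we retain is the count of confined states and the sign of one derivative, both derived below.

The device of a phase with values in $[0,\pi]$ is classical.  It underlies Krein's spectral shift function for a rank-one perturbation \cite{Kre53}, which jumps at eigenvalues and gives the scattering phase on the continuous spectrum \cite{BK62}.  It is also known from other models that internal levels enter Levinson's theorem with the opposite sign to bound states (see, for example, Refs.~\cite{KT20,WGN21}).  Our contribution is to show that for graphs this device gives the whole theorem by an elementary calculation, including all degenerate cases.

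Section~\ref{sec:scatter} recalls the model, and Section~\ref{sec:levinson} contains the proof.  In Section~\ref{sec:discussion} we show that the same argument handles several paths.

\section{Scattering on graphs}
\label{sec:scatter}

We use the model and conventions of Ref.~\cite{CS11}.  Take a graph on $m+1$ vertices with Hermitian weighted adjacency matrix
\begin{align}
  \begin{pmatrix} a & b^\dag \\ b & D \end{pmatrix},
  \qquad a \in \R, \quad b \in \C^m, \quad D = D^\dag \in \C^{m \times m}.
\end{align}
Identify its first vertex with the end $x=1$ of a path $x=1,2,\ldots$ whose edges have weight $1$.  The other $m$ vertices are called \emph{internal}.  The Hamiltonian $H$ is the adjacency matrix of the resulting infinite graph.

Consider a state with amplitudes $u_x$ on the path and $\psi \in \C^m$ on the internal vertices.  Write the energy as $E = z+z^{-1}$, and let $u_x$ be a linear combination of $z^x$ and $z^{-x}$, a formula that also defines $u_0$.  Since $u_{x-1}+u_{x+1}=Eu_x$, the eigenvalue equation for $H$ reduces to
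\begin{align}\label{eq:eig}
  (E-D)\psi = u_1 b, \qquad a u_1 + b^\dag \psi = u_0.
\end{align}

Let $\lambda_1,\ldots,\lambda_d$ be the distinct eigenvalues of $D$ whose eigenspaces are not orthogonal to $b$, and let $c_j>0$ be the squared norm of the projection of $b$ onto the $\lambda_j$-eigenspace.  Define the rational functions
\begin{align}\label{eq:cq}
  C(z) := b^\dag (E-D)^{-1} b = \sum_{j=1}^d \frac{c_j}{E-\lambda_j},
  \qquad
  Q(z) := 1 - z\bigl(a+C(z)\bigr).
\end{align}
If $E$ is not among the $\lambda_j$, then $b \perp \ker(E-D)$.  In that case the first equation of \eqref{eq:eig} is solvable, and for every solution the second reads
\begin{align}\label{eq:bc}
  \bigl(a+C(z)\bigr) u_1 = u_0.
\end{align}
If $E$ is among the $\lambda_j$, then $Q$ has a pole at $z$, and \eqref{eq:eig} has no solution with $u_1 \ne 0$.

\subsection{Scattering states}

A scattering state has $u_x = z^{-x} + R(z) z^x$, with $z=e^{\ii k}$ on the unit circle $\Gamma$.  By \eqref{eq:bc}, the \emph{reflection coefficient} is the rational function
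\begin{align}\label{eq:r}
  R(z) = -\frac{Q(z^{-1})}{Q(z)}.
\end{align}
On $\Gamma$ we have $Q(z) = Q(z^{-1})^*$.  Hence any singularities of $R$ on $\Gamma$ are removable, $|R|=1$ there, and $R(e^{-\ii k}) = R(e^{\ii k})^*$.

\subsection{Bound states}

A \emph{confined bound state} vanishes on the path, so by \eqref{eq:eig} it is an eigenvector of $D$ orthogonal to $b$.  Orthogonality to $b$ removes one dimension from each of $d$ eigenspaces and none from the others.  Thus the number of independent confined bound states is
\begin{align}\label{eq:nc}
  n_c = m-d.
\end{align}

An eigenstate with $u_x = z^x$ and $z$ real is an \emph{evanescent bound state} if $0<|z|<1$, and a \emph{half-bound state} if $z=\pm1$.  By \eqref{eq:bc}, it exists exactly when $Q(z)=0$, and it is then unique up to adding a confined state.  So the numbers $n_b$ and $n_h$ of these states are the numbers of distinct real zeros of $Q$ with $0<|z|<1$ and with $z=\pm1$, respectively.

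\section{Levinson's theorem}
\label{sec:levinson}

The \emph{winding number} $w_\Gamma(R)$ is the change in a continuous phase of $R(e^{\ii k})$ as $k$ runs from $-\pi$ to $\pi$, divided by $2\pi$.

\begin{theorem}[Levinson's theorem for graphs \cite{CS11,CG12}]\label{thm:levinson}
For all $a$, $b$, and $D$ as above,
\begin{align}
  w_\Gamma(R) = 2\bigl(m - n_b - n_c - \tfrac12 n_h\bigr).
\end{align}
\end{theorem}

Ref.~\cite{CS11} assumes that $a \ne 0$ or $\norm{b} \ne 1$.  As in Ref.~\cite{CG12}, this is not needed.

Let $\gamma$ be the curve that runs along the real axis from $-\infty$ to $-1$, over the upper unit semicircle to $1$, and along the real axis to $+\infty$ (Figure~\ref{fig:curve}).  As $z$ traverses $\gamma$, the energy $E=z+z^{-1}$ is real and increases strictly from $-\infty$ to $+\infty$.  Put
\begin{align}\label{eq:f}
  f(z) := z\,Q(z^{-1}) = z - a - \sum_{j=1}^d \frac{c_j}{E-\lambda_j}.
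\end{align}
Every term but the first is real on $\gamma$, so
\begin{align}\label{eq:im}
  \Im f(z) = \Im z \ge 0 \qquad \text{on $\gamma$}.
\end{align}
Therefore $\theta := \arg f \in [0,\pi]$ is defined and continuous on $\gamma$, except at the finitely many zeros and poles of $f$.  We first find its jumps at these points.

\begin{figure}
\begin{center}
\setlength{\unitlength}{.1cm}
\begin{picture}(100,24)(-50,-6)
\thicklines
\put(-48,0){\vector(1,0){20}}
\put(-28,0){\line(1,0){16}}
\qbezier(-12,0)(-12,4.97)(-8.49,8.49)
\qbezier(-8.49,8.49)(-4.97,12)(0,12)
\qbezier(0,12)(4.97,12)(8.49,8.49)
\qbezier(8.49,8.49)(12,4.97)(12,0)
\put(12,0){\vector(1,0){20}}
\put(32,0){\line(1,0){16}}
\put(-12,0){\circle*{1.2}}
\put(12,0){\circle*{1.2}}
\put(-12,-4){\makebox(0,0){$-1$}}
\put(12,-4){\makebox(0,0){$1$}}
\put(-31,4){\makebox(0,0){$E<-2$}}
\put(31,4){\makebox(0,0){$E>2$}}
\put(0,16){\makebox(0,0){$-2<E<2$}}
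\end{picture}
\end{center}
\caption{The curve $\gamma$ in the $z$-plane.  Its right angles give half-bound states their weight $\frac12$.\label{fig:curve}}
\end{figure}

\begin{lemma}\label{lem:jumps}
The phase $\theta$ has one-sided limits everywhere on $\gamma$, and its jumps add up to $\pi(d - n_b - \frac12 n_h)$.
\end{lemma}

\begin{proof}
The poles of $f$ on $\gamma$ are the $d$ points where $E=\lambda_j$.  By \eqref{eq:f}, $\Re f$ tends to $+\infty$ as $E \uparrow \lambda_j$ and to $-\infty$ as $E \downarrow \lambda_j$, while $\Im f$ stays bounded.  So $\theta$ jumps from $0$ to $\pi$ at each pole, even if $\lambda_j=\pm2$.

By \eqref{eq:im}, any zero $t$ of $f$ on $\gamma$ is real.  Since $f(t)=t\,Q(t^{-1})$, there are $n_b$ such points with $|t|>1$ and $n_h$ with $t=\pm1$.  At each of them,
\begin{align}
  f'(t) = 1 + (1-t^{-2}) \sum_{j=1}^d \frac{c_j}{(t+t^{-1}-\lambda_j)^2} > 0,
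\end{align}
so $\theta$ has the same one-sided limits at $t$ as $\arg(z-t)$.  Thus $\theta$ jumps from $\pi$ to $0$ if $|t|>1$, from $\pi$ to $\pi/2$ if $t=-1$, and from $\pi/2$ to $0$ if $t=1$.
\end{proof}

The remaining change of $\theta$ is the part that the reflection coefficient sees.

\begin{proof}[Proof of Theorem~\ref{thm:levinson}]
Since $f(z)/z \to 1$ as $z \to \pm\infty$, the phase $\theta$ starts at $\pi$ and ends at $0$.  On the two rays $f$ is real, so there $\theta$ changes only by jumps.  Let $\Delta$ be its change along the semicircle from $-1$ to $1$, with the jumps left out.  By Lemma~\ref{lem:jumps},
\begin{align}\label{eq:balance}
  -\pi = \Delta + \pi\bigl(d - n_b - \tfrac12 n_h\bigr).
\end{align}
For $z=e^{\ii k}$ on the semicircle, $Q(z^{-1}) = f(z)/z$ has phase $\theta-k$, and $Q(z)$ is its conjugate.  So between the jumps,
\begin{align}
  R(e^{\ii k}) = -e^{2\ii(\theta-k)}.
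\end{align}
Let $k$ run from $0$ to $\pi$, against the direction of $\gamma$.  Summing over the intervals between jumps, we see that a continuous phase of $R$ changes by $2(-\Delta-\pi)$.  It changes by the same amount from $-\pi$ to $0$, because $R(e^{-\ii k}) = R(e^{\ii k})^*$.  By \eqref{eq:balance} and \eqref{eq:nc},
\[
  w_\Gamma(R) = \frac{4(-\Delta-\pi)}{2\pi}
  = 2\bigl(d - n_b - \tfrac12 n_h\bigr)
  = 2\bigl(m - n_b - n_c - \tfrac12 n_h\bigr). \qedhere
\]
\end{proof}

\section{Discussion}
\label{sec:discussion}

We end with an extension and a question, neither of which is needed for Theorem~\ref{thm:levinson}.

First, the brevity of the proof does not depend on having only one path.  Attach paths to $n$ vertices of an $(n+m)$-vertex graph, so that $a$ and $b$ become matrices $A$ and $B$.  Then $Q(z) = I - z(A + B^\dag(E-D)^{-1}B)$, and $R$ is replaced by $S(z) = -Q(z)^{-1}Q(z^{-1})$.  Childs and Gosset \cite{CG12} proved that $w_\Gamma(\det S)$ is given by the formula of Theorem~\ref{thm:levinson}, where $n_b$ and $n_h$ count independent states modulo confined ones.

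To recover this result, restrict $\C^m$ to the orthogonal complement of the confined states.  This subspace has dimension $d=m-n_c$, is invariant under $D$, and contains the range of $B$, so $S$, $n_b$, and $n_h$ are unchanged.  In place of $f$, use
\begin{align}
  F(z) := \begin{pmatrix} z-A & -B^\dag \\ -B & E-D \end{pmatrix}.
\end{align}
For $z \in \gamma$ and $v=(u,\psi)$, we have $\Im(v^\dag F(z) v) = \norm{u}^2 \Im z \ge 0$.  So the nonzero eigenvalues of $F(z)$ have arguments in $[0,\pi]$.  Where $F(z)$ is invertible, let $\theta$ be the sum of these arguments, with multiplicity.  It is continuous there, and it goes from $(n+d)\pi$ to $0$ because $F(z)/z \to I$ at infinity.

A nonzero null vector $v$ of $F(t)$, with $t \in \gamma$, has $u \ne 0$, since no confined states remain.  Hence $t$ is real, and $\ker F(t)$ is the space of eigenstates with amplitudes $t^{1-x}u$ on the paths.  Moreover $F(t)$ is Hermitian, and
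\begin{align}
  v^\dag F'(t) v = \norm{u}^2 + (1-t^{-2})\norm{\psi}^2 > 0.
\end{align}
First-order perturbation theory \cite[Theorem~II.5.4]{Kat66} says that if $F$ is differentiable at $t$ and $F(t)$ is Hermitian, then the eigenvalues of $F(z)$ that tend to $0$ as $z \to t$ are $(z-t)(\rho_i+o(1))$, where the $\rho_i$ are the eigenvalues of the compression of $F'(t)$ to $\ker F(t)$.  Here all $\rho_i>0$, so each independent state contributes a jump of $-\pi$ or $-\pi/2$, as in Lemma~\ref{lem:jumps}.  There are no poles on $\gamma$, and $F$ is Hermitian on the rays, so \eqref{eq:balance} becomes
\begin{align}
  -(n+d)\pi = \Delta - \pi\bigl(n_b+\tfrac12 n_h\bigr).
\end{align}
Finally, $\det F(z) = z^n \det(E-D) \det Q(z^{-1})$.  On the semicircle $\det(E-D)$ is real and $Q(z)=Q(z^{-1})^\dag$, so $\det S = (-1)^n e^{2\ii(\theta-nk)}$.  As before, $w_\Gamma(\det S) = 4(-\Delta-n\pi)/(2\pi) = 2(d-n_b-\frac12 n_h)$.

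Second, one could let the weights on the path differ from those of the free path by a decaying perturbation.  A phase in $[0,\pi]$ is still available, since for $|z|>1$ our $f$ is the reciprocal of the Green's function $\langle 1|(E-H)^{-1}|1\rangle$.  However, this function need no longer be rational or differentiable at $z=\pm1$, and its relation to $R$ is less direct.  It would be interesting to know whether an equally short count of jumps is possible in that setting.

\begin{thebibliography}{99}

\bibitem{BK62}
M.~Sh. Birman and M.~G. Krein, \emph{On the theory of wave operators and scattering operators}, Dokl. Akad. Nauk SSSR \textbf{144} (1962), 475--478.

\bibitem{CK73}
K.~M. Case and M.~Kac, \emph{A discrete version of the inverse scattering problem}, J. Math. Phys. \textbf{14} (1973), 594--603.

\bibitem{CG12}
A.~M. Childs and D.~Gosset, \emph{Levinson's theorem for graphs II}, J. Math. Phys. \textbf{53} (2012), 102207, arXiv:1203.6557.

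\bibitem{CS11}
A.~M. Childs and DJ Strouse, \emph{Levinson's theorem for graphs}, J. Math. Phys. \textbf{52} (2011), 082102, arXiv:1103.5077.

\bibitem{FG98}
E.~Farhi and S.~Gutmann, \emph{Quantum computation and decision trees}, Phys. Rev. A \textbf{58} (1998), 915--928.

\bibitem{Gol15}
L.~Golinskii, \emph{Spectra of infinite graphs with tails}, arXiv:1503.04952.

\bibitem{HKS91}
D.~B. Hinton, M.~Klaus, and J.~K. Shaw, \emph{Half-bound states and Levinson's theorem for discrete systems}, SIAM J. Math. Anal. \textbf{22} (1991), 754--768.

\bibitem{Kat66}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{Kre53}
M.~G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{KT20}
M.~I. Krivoruchenko and K.~S. Tyrin, \emph{A generalization of the Levinson theorem about the asymptotic value of the scattering phase shift}, arXiv:2006.09366.

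\bibitem{Lev49}
N.~Levinson, \emph{On the uniqueness of the potential in a Schr\"odinger equation for a given asymptotic phase}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{25} (1949), no.~9.

\bibitem{WGN21}
Y.~Wang, M.~J. Gullans, X.~Na, S.~Whitsitt, and A.~V. Gorshkov, \emph{Universal scattering with general dispersion relations}, arXiv:2103.09830.

\bibitem{Yaf17}
D.~R. Yafaev, \emph{Analytic scattering theory for Jacobi operators and Bernstein--Szeg\H{o} asymptotics of orthogonal polynomials}, arXiv:1711.05029.

\end{thebibliography}

\end{document}
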